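\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[unicode,hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sconst}{\mathsf{s}}
\newcommand{\ee}{\mathbf e}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spr}{\operatorname{sp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bias}{\operatorname{bias}}

\title[Gao's equality fails by a constant factor]{The equality $\sconst(G)=\eta(G)+\exp(G)-1$ fails by a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a finite abelian group $G$, let $\sconst(G)$ and $\eta(G)$ be the least lengths that force a sequence over $G$ to have a zero-sum subsequence of length $\exp(G)$, respectively of length between $1$ and $\exp(G)$. Gao conjectured in 2003 that $\sconst(G)=\eta(G)+\exp(G)-1$, and Wang and Zeng recently found a group for which this is false. We prove that there is an absolute constant $\varepsilon_0>0$ such that
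\[
\sconst(G)\ge(1+\varepsilon_0)\bigl(\eta(G)+\exp(G)-1\bigr)
\]
for groups $G$ of every sufficiently large rank. They have the form $C_2^{r-1}\oplus C_{2p}$, and every sufficiently large prime $p$ occurs.
\end{abstract}
\maketitle

\section{Introduction}
Consider a finite abelian group $G$ of exponent $n$. The Erd\H{o}s--Ginzburg--Ziv constant $\sconst(G)$ is the least $\ell$ such that any $\ell$ elements of $G$, repetitions allowed, include $n$ with sum zero. If we ask only for a \emph{short} zero-sum subsequence, that is, one of length between $1$ and $n$, we obtain the constant $\eta(G)$. Appending $n-1$ zeros to a sequence with no short zero-sum subsequence shows that
\begin{equation}\label{intro:lower}
 \sconst(G)\ge\eta(G)+n-1.
\end{equation}
Gao's conjecture \cite[Conjecture~2.3]{Gao03} asserts that the two sides are equal.

They are equal for cyclic groups \cite{EGZ61}, for groups of rank two (\cite{Reiher07} and \cite[Theorem~6.3]{GG06}), and for groups of exponent at most four \cite{Gao03}. Further families are treated by Fan and Zhong \cite{FZ15}, Girard and Schmid \cite{GS19}, and Girard and Zotova \cite{GZ25}. Wang and Zeng \cite{WZ26} disproved the conjecture by showing that $\sconst(G)\ge33$ and $\eta(G)\le27$ for $G=C_2^7\oplus C_6$. This gives a difference of at least one between the two sides of \eqref{intro:lower}, for a single group.

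We show that there are infinitely many counterexamples, and that the conjecture fails even asymptotically.

\begin{theorem}\label{thm:main}
There is an absolute constant $\varepsilon_0>0$ with the following property. For every sufficiently large $r$ there is a prime $p$, and for every sufficiently large prime $p$ there is an $r$, such that $G=C_2^{r-1}\oplus C_{2p}$ satisfies
\[
 \sconst(G)\ge(1+\varepsilon_0)\bigl(\eta(G)+\exp(G)-1\bigr).
\]
\end{theorem}

It follows from the estimates below, of which the upper bound is the substantial one.

\begin{theorem}\label{thm:eta}
Fix a sufficiently small $\gamma>0$. Let $p$ be a prime that is sufficiently large in terms of $\gamma$, let $n=2p$, and let $2\le r\le(1+\gamma)n$. Put $\mu=\max\{r,n\}$ and $G=C_2^{r-1}\oplus C_n$. Then
\[
 \sconst(G)\ge2r+2\mu-3,\qquad
 2r+\mu-2\le\eta(G)\le2r+\mu+\gamma^{3/2}n.
\]
\end{theorem}

We do not compute $\varepsilon_0$ or the threshold for $p$. Our method does not determine the supremum of the ratio of the two sides of \eqref{intro:lower}, and it gives no counterexample of prime power order.

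\section{Notation and preliminaries}\label{sec:prelim}

Put $V=\F_2^r$. A \emph{configuration} is a finite set $E$ with a vector $v_i\in V$ for each $i\in E$. Rank, span, independence and bases always refer to these vectors. A \emph{word} is a subset $x\subset E$ with $\sum_{i\in x}v_i=0$. We identify it with its incidence vector in $\F_2^E$ and call $|x|$ its weight. The words contained in $X\subset E$ form a linear code $K_X$. Put
\[
 \nu(X)=|X|-\rk X,\qquad \nu_2(X)=\max_{F\subset X}\bigl(|F|-2\rk F\bigr).
\]
A set $F$ attaining the maximum is a \emph{core} of $X$.

By the matroid union theorem \cite{Oxley}, the unions of two independent sets are the independent sets of a matroid with rank function $|X|-\nu_2(X)$. In particular, a core has two disjoint bases. If $E$ has two disjoint bases, call $R\subset E$ \emph{spare} when $E\setminus R$ contains two disjoint bases of $E$. The spare sets are the independent sets of the dual matroid, whose rank function is
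\[
 \spr(X)=\nu_2(E)-\nu_2(E\setminus X).
\]

Let $B,B'$ be bases. By Greene's theorem \cite{Greene73}, every $T\subset B$ is \emph{exchangeable} with some $Y\subset B'$, meaning that $(B\setminus T)\cup Y$ and $(B'\setminus Y)\cup T$ are both bases. By Brualdi's theorem \cite{Brualdi69}, there is a bijection $f:B\setminus B'\to B'\setminus B$ such that each $(B\setminus\{i\})\cup\{f(i)\}$ is a basis.

Write $\ee(\theta)=e^{2\pi\sqrt{-1}\,\theta}$, and let $\|\cdot\|_{U^t}$ be the Gowers uniformity norm. The \emph{bias} of a $d$-linear form $\Lambda$ over $\F_2$, where $d\ge2$, is the average of $(-1)^\Lambda$. It is the probability that the linear form left in one argument vanishes when the other arguments are random. Consequently, restricting one argument to a subspace of codimension $j$ multiplies the bias by a factor between $1$ and $2^j$. Lovett \cite[Theorem~1.5]{Lovett19} proved that
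\begin{equation}\label{pre:bias}
 \bias(\Lambda+\Lambda')\ge\bias(\Lambda)\bias(\Lambda').
\end{equation}

We also use the Griffiths--Kelly--Sherman inequalities \cite{KS68}. Suppose that a probability measure on a binary vector space is proportional to $\prod_i(1+\theta_i\xi_i)$, where the $\xi_i$ are characters and $0\le\theta_i<1$. Then all characters have nonnegative means and nonnegative covariances.

We finish with three combinatorial lemmas. The first uses the pairing idea of Enomoto, Frankl, Ito and Nomura \cite{EFIN87}.

\begin{lemma}\label{pre:pairs}
Suppose $|F|\ge2\rk F+3$, and let $X\subset F$. If $w\equiv|X|\pmod2$ and $\rk F\le w\le|F|-\rk F$, then some $w$-element subset of $F$ has the same vector sum as $X$.
\end{lemma}
\begin{proof}
Choose as many disjoint pairs $\{a_j,b_j\}\subset F$ as possible whose sums $d_1,\ldots,d_k$ are independent. Let $W$ be the span of these sums. There are at least three unpaired elements, and their vectors lie in one coset $z+W$.

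Suppose that $v_{a_1}\notin z+W$. Two unpaired elements $i,i'$ have vectors congruent modulo $W'=\langle d_2,\ldots,d_k\rangle$. The sums of $\{a_1,i\}$ and $\{b_1,i'\}$ lie outside $W$ and differ by $d_1$ modulo $W'$. They are thus independent modulo $W'$, contrary to the maximality of $k$. Hence all vectors of $F$ lie in $z+W$.

Now take $w-k$ unpaired elements and one element from each pair. The resulting sums fill $wz+W$, which contains the sum of $X$.
\end{proof}

The second is a weak counting form of the linear programming bound for codes; compare \cite[Chapter~17]{MS77}.

\begin{lemma}\label{pre:low}
Let $1\le k\le N$. In any binary linear code of length $N$, the proportion of words of weight at most $N/2-\sqrt{kN}/8$ is at least $\frac14(k/4N)^{k+1/2}$.
\end{lemma}
\begin{proof}
For a uniformly random word $x$, let $X=\sum_i(-1)^{x_i}=N-2|x|$, and put $T=\sqrt{kN}/2$. Every character has mean $0$ or $1$. Hence $\EE X^{2k+1}\ge0$ and $\EE X^{2k}\ge\binom Nk(2k)!/2^k\ge T^{2k}$. Therefore
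\[
 N^{2k+1}\PP(X\ge T/2)+(T/2)^{2k+1}\ge\EE\max\{X,0\}^{2k+1}
 \ge\tfrac12\EE|X|^{2k+1}\ge\tfrac12T^{2k+1}.\qedhere
\]
\end{proof}

The third is obtained by the density increment argument of Frankl and R\"odl \cite{FR87}.

\begin{lemma}\label{pre:cube}
Let $R$ be the disjoint union of two $\ell$-element sets $R_1,R_2$. Let $\mathcal A,\mathcal B$ be families of subsets of $R$ whose densities have product at least $e^{-\ell/100}$. Then there are a set $R'$ with $\lfloor\ell/50\rfloor$ elements in each $R_j$, and a set $X_0\subset R\setminus R'$, with the following property. For every $X\subset R'$, some $A\in\mathcal A$ and $B\in\mathcal B$ satisfy $R'\subset A$ and $A\cap B=X_0\cup X$.
\end{lemma}
\begin{proof}
We eliminate the coordinates one at a time. Let $\mathcal A_0,\mathcal A_1,\mathcal B_0,\mathcal B_1$ be the sections at the current coordinate, with densities $a_0,a_1,b_0,b_1$. The current product of densities is $\omega=(a_0+a_1)(b_0+b_1)/4$. Passing to a pair $(\mathcal A_s,\mathcal B_t)$, or to $(\mathcal A_0,\mathcal B_0\cup\mathcal B_1)$, \emph{fixes} this coordinate of the intersection. Passing to $(\mathcal A_1,\mathcal B_0\cap\mathcal B_1)$ leaves both possibilities open, and we then put the coordinate in $R'$.

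Some fixing move has product at least $\omega$. Moreover, either a fixing move has product greater than $M=16\omega/15$, or the open move has product greater than $M/3$. Otherwise every $a_sb_t$ lies between $4\omega-3M=3M/4$ and $M$, so $a_0\le4a_1/3$. Writing $b_\cup,b_\cap$ for the densities of the union and the intersection, we would get
\[
 \tfrac32M\le a_0(b_0+b_1)=a_0b_\cup+a_0b_\cap\le M+\tfrac49M.
\]

In each $R_j$, apply this alternative until $\lfloor\ell/50\rfloor$ coordinates are open, and then use fixing moves that do not decrease the product. If some $R_j$ supplied too few open coordinates, the final product would be at least $e^{-\ell/100}3^{-\ell/25}(16/15)^{49\ell/50}>1$, which is impossible. The final families are nonempty, and retracing the moves gives $A$ and $B$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:eta}}

We use the notation of Theorem~\ref{thm:eta}, with $\gamma\le1/100$ sufficiently small. That theorem implies Theorem~\ref{thm:main}. Indeed, for large $p$ and $(1+\gamma/2)n\le r\le(1+\gamma)n$, it gives
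\[
 \sconst(G)-(\eta(G)+n-1)\ge r-n-\gamma^{3/2}n-2\ge\gamma n/4,
 \qquad \eta(G)+n-1\le5n.
\]
So we may take $\varepsilon_0=\gamma/20$. By the prime number theorem, every large $r$ lies in such an interval. The proof of Theorem~\ref{thm:eta} occupies the following three subsections.

\subsection{The lower bounds and the reduction to bounded integer values}

The lower bounds come from Sidorenko's doubling construction \cite[Theorem~5.4]{Sid20}, which is also used in \cite{WZ26}.

\begin{lemma}
We have $\sconst(G)\ge2r+2\mu-3$ and $\eta(G)\ge2r+\mu-2$.
\end{lemma}
\begin{proof}
There is a sequence $W$ over $\F_2^{r-1}$ of length $r+\mu-2$ with no zero-sum subsequence of length $n$. For $r\le n$, take a basis and $n-1$ zeros. For $r>n$, take $X\times\F_2$, where $X$ is an affine basis of $\F_2^{r-2}$. In a zero-sum subsequence of length $2p$, the points of $X$ used once would form an affine relation, so there are none. The subsequence would then consist of $p$ complete fibers, whose last coordinates sum to $1$.

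Write $G=\F_2^{r-1}\oplus C_n$. The terms $(w,0)$ and $(w,1)$, with $w$ running through $W$, have no zero-sum subsequence of length $n$. The terms $(w,1)$ together with a basis of $\F_2^{r-1}\oplus0$ have no short zero-sum subsequence.
\end{proof}

Suppose from now on that the upper bound fails for infinitely many primes $p$. All objects depend on $p$, and we pass to subsequences of these primes whenever convenient. Constants implied by $O$, $\Omega$ and $\gg$ may depend on $\gamma$ and on the subsequence, but not on $p$.

A \emph{valued configuration} is a configuration $E$ with $|E|\le4n$, together with integer \emph{values} $c_i=O(1)$. We put $E_k=\{i:c_i=k\}$ and $c(X)=\sum_{i\in X}c_i$. A \emph{solution} is a nonzero word $x$ with $|x|\le n$ and $n\mid c(x)$. A value $k\ne0$ is \emph{rich} if some $R_0\subset E_k$ with $|R_0|\gg n$ lies in the span of each of two disjoint subsets of $E\setminus R_0$. We call $E$ \emph{rich} if its rich values have greatest common divisor one.

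We shall prove two assertions. The first is the tool for the second.

\medskip\noindent
\textbf{(M) Mean vectors.}
Let $E$ be rich, and let $\mathcal I$ be a family of $O(1)$ subsets that span $E$. There are vectors $q(I)\in[0,\frac12]^E$, for $I\in\mathcal I$, with the following properties, where $\Phi(I)=\sum_ic_iq_i(I)$.
\begin{enumerate}
\item We have $\sum_{i\notin I}q_i(I)=o(n)$. If $X\subset I$ and $I\setminus X$ spans $E$, then $q_i(I)=\frac12$ for all but $o(n)$ elements $i\in X$.
\item If $I\subset I'$, then $q(I)\le q(I')$ in every coordinate.
\item If $I\subset I'$ and an even integer $w$ lies between $\Phi(I)$ and $\Phi(I')$, then there are a vector $q$ with $q(I)\le q\le q(I')$ and a nonzero word $x$ such that $c(x)=\sum_ic_iq_i=w$ and $|x|=\sum_iq_i+o(n)$.
\item For each $I\in\mathcal I$ and $F\subset E$, there is a word $x$ with $c(x)$ even such that $c(x)$, $|x|$ and $|x\cap F|$ are within $o(n)$ of $\Phi(I)$, $\sum_iq_i(I)$ and $\sum_{i\in F}q_i(I)$, respectively.
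\end{enumerate}

\medskip\noindent
\textbf{(B) Bounded values.}
A valued configuration with $\nu_2(E)\ge\mu+\Omega(n)$ has a solution for all large $p$.
\medskip

\begin{lemma}
Assertion \textup{(B)} implies the upper bound in Theorem~\ref{thm:eta}.
\end{lemma}
\begin{proof}
Write $G=V\oplus C_p$. Take a sequence of $\lfloor2r+\mu+\gamma^{3/2}n\rfloor$ terms $(v_i,g_i)$ with no short zero-sum subsequence, and let $E$ be a core of its index set. Then $\nu_2(E)\ge\mu+\gamma^{3/2}n-1$. Call the $g_i$ \emph{labels}, write $g(X)=\sum_{i\in X}g_i$, and put $\ell=\lceil\gamma^{7/4}n\rceil$.

\emph{Step 1: covering sets.}
Say that a disjoint union $R=R_1\cup R_2$ of two $\ell$-element sets is \emph{covering} if, for every subset with at least $\ell/60$ elements in each $R_j$, the subsums of its labels fill $C_p$. We claim that no spare set is covering.

Otherwise, choose disjoint bases $B_1,B_2$ outside $R$. Each code $K_{B_j\cup R}$ projects bijectively onto $\F_2^R$. Pad it with zero coordinates to length $\lfloor(1+2\gamma)n\rfloor$, and apply Lemma~\ref{pre:low} with $k=\lceil64\gamma^2n\rceil$. A proportion at least $\exp(-C\gamma^2\log(1/\gamma)n)$ of its words have weight at most $n/2$, where $C$ is absolute. Keep those with the most frequent value of $g$. As $\gamma$ is small, Lemma~\ref{pre:cube} applies to the projections of the two resulting families.

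For words $x_1,x_2$ in these families we have $|x_1+x_2|\le n$, $x_1\cap x_2\subset R$ and
\[
 g(x_1+x_2)=g(x_1)+g(x_2)-2g(x_1\cap x_2).
\]
Fix $i\in R'$ and let $X$ run through the subsets of $R'\setminus\{i\}$. Then $i\in x_1+x_2$, and $g(x_1+x_2)$ takes every value. The value zero gives a short zero-sum subsequence.

\emph{Step 2: boundedly many labels.}
Let $m=\lfloor\tau n\rfloor$, where $\tau>0$ is small in terms of $\gamma$. Let $R$ be a maximal spare set in which each label occurs at most $m$ times. Any set of at least $\ell/60$ elements of $R$ splits into $m$ sets, each having distinct labels and size at least $s=\lfloor\ell/(60m)\rfloor$. By the Dias da Silva--Hamidoune theorem \cite{DH94}, $s$ distinct residues have at least $\min\{p,\lfloor s^2/4\rfloor+1\}$ subsums. For small $\tau$ we have $m\lfloor s^2/4\rfloor\ge p$, so the Cauchy--Davenport theorem shows that the subsums of the whole set fill $C_p$.

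Step~1 now gives $|R|<2\ell$. Only $O(1)$ labels occur $m$ times in $R$. By maximality, the elements of $E$ with any other label form a set with $\spr\le2\ell$. We discard them.

\emph{Step 3: one progression.}
Call two of the remaining nonzero labels $g,g'$ \emph{equivalent} if $ag=bg'$ for fixed nonzero integers $a,b$ and all $p$ under consideration. After passing to a subsequence, inequivalent labels satisfy each such relation for only finitely many $p$.

For fixed $\epsilon>0$, the subsums of $\lceil\epsilon p\rceil$ copies of each of two inequivalent labels fill $C_p$. To see this, scale so that $g=1$. Dirichlet's approximation theorem gives $1\le b\le1/\epsilon+1$ with $bg'\equiv a$ and $|a|\le\epsilon p$, and inequivalence gives $|a|\to\infty$. The first $\lceil p/|a|\rceil$ multiples of $a$ need only $o(p)$ copies of $g'$, and copies of $g$ fill the gaps between them.

Group the elements with these labels by equivalence. If all groups together have $\spr<\ell$, discard them. Otherwise let $X$ be a minimal union of groups with $\spr(X)\ge\ell$, and let $X'$ be the union of the other groups. If $\spr(X')\ge2\ell$, there is a spare covering set with $R_1\subset X$ and $R_2\subset X'$. Hence $\spr(X')<2\ell$. Discard $X'$ and all but one of the groups in $X$.

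Altogether the discarded set has $\spr\le5\ell$. Since $5\gamma^{7/4}<\gamma^{3/2}$, what remains has $\nu_2\ge\mu+\Omega(n)$. Its nonzero labels are equivalent, so all its labels have the form $c_ig$ with one $g\in C_p$ and integers $c_i=O(1)$. A solution provided by (B) is a short zero-sum subsequence, a contradiction.
\end{proof}

\subsection{A local limit theorem and mean vectors}

In this subsection $E$ is rich, and we prove (M). For an affine subspace $L\subset K_E$, let $\vec L$ be its direction space, and let $\EE_L,\PP_L$ refer to the uniform measure on $L$. We first show that a few elements added to a basis remove all local obstructions to attaining an even value.

\begin{lemma}\label{mv:local}
Let $B$ be a basis of $E$, and fix $\delta>0$. There are $J\subset E$ with $|J|\le\delta n$ and a constant $\kappa>0$ with the following property. Let $L\subset K_E$ be an affine subspace on which $c$ is even, such that $\vec L\cap K_{B\cup J}$ has codimension at most $\kappa n$ in $K_{B\cup J}$. Then $\dim L\gg n$, the function $c$ is not constant on $L$, and
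\[
 \PP_L(c(x)=w)\gg n^{-1/2}
\]
for every even integer $w$ with $\EE_L(c(x)-w)^2=O(n)$.
\end{lemma}
\begin{proof}
Call $R\subset E$ \emph{$t$-free} in a linear code if $E\setminus R$ splits into $t$ parts, possibly empty, such that the words vanishing on any one part project onto $\F_2^R$. This adapts the Cauchy--Schwarz complexity of Green and Tao \cite{GT10}. If $R$ is $t$-free in $\vec L$ with parts $Z_j$, and $|g_j|\le1$, then
\begin{equation}\label{mv:CS}
 \Bigl|\EE_L\,f(x_R)\prod_jg_j(x_{Z_j})\Bigr|\le\|f\|_{U^t}.
\end{equation}
Indeed, choose linear sections $\lambda_j:\F_2^R\to\vec L$ vanishing on $Z_j$, and replace $x$ by $x+\sum_j\lambda_j(h_j)$ with random $h_j$. The $j$th factor does not depend on $h_j$, so $t$ applications of the Cauchy--Schwarz inequality give \eqref{mv:CS}.

\emph{Step 1: free sets.}
Let $k$ be a rich value, with $R_0\subset E_k$ spanned by each of the disjoint sets $B_1,B_2\subset E\setminus R_0$. Shrink $R_0$ to size $2m$, where $m/n$ is a small positive constant up to rounding. Extend $B\setminus R_0$ to a basis $B'$ using at most $2m$ elements of $B_1$. Split $B'$ into $O(1)$ parts $Z_1,Z_2,\ldots$ of size at most $\epsilon n$, each disjoint from $B_1$ or from $B_2$.

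Choose a random $m$-element set $R_1\subset R_0$ and a random $i\in R_0\setminus R_1$. Say that $i$ \emph{misses} $j$ if it is not spanned by $(B'\setminus Z_j)\cup R_1$. Modulo the span of $B'\setminus Z_j$, the configuration has rank $|Z_j|$. So at most $|Z_j|$ of any $m+1$ elements lie outside the span of the others there, and $i$ misses $j$ with probability at most $|Z_j|/m$. For a suitable $R_1$, at least $m/2$ elements $i$ therefore miss at most $4n/m$ indices. Among them is a set $R$ with $|R|\gg n$ whose elements all miss the same indices.

For each missed index $j$, take whichever of $B_1,B_2$ avoids $Z_j$. From it choose at most $|Z_j|$ elements which, together with $B'\setminus Z_j$, span $R$. Put these elements in $J$, along with $R_0$ and $B'\setminus B$. With the extra part $Z_0=E\setminus(B'\cup R)$, every set $(B\cup J)\setminus(R\cup Z_j)$ spans $R$. Thus $R$ is $O(1)$-free in $K_{B\cup J}$.

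We have used at most $4m+4\epsilon n^2/m$ elements. Taking first $m/n$ and then $\epsilon$ small, we can do this for all rich values with at most $\delta n/2$ elements in total.

\emph{Step 2: passing to $L$.}
For each $j$, project onto $R$ the words of $\vec L$ that vanish on $Z_j$, and let $W\subset\F_2^R$ be the intersection of these projections. If $\kappa$ is small, $W$ has codimension at most $|R|/4$. The columns of a parity-check matrix of $W$ form a configuration on $R$ with $\nu_2\ge|R|/2$. A core of it consists of two disjoint bases $Z',Z''$ and a set $R'$ of at least $|R|/2$ further elements. Adding the parts $Z'$ and $R\setminus(R'\cup Z')$ shows that $R'$ is free in $\vec L$.

Hence there is a constant $t$, independent of $\kappa$, such that $E_k$ contains a $t$-free set in $\vec L$ of size $\gg n$ for every rich $k$.

Put $\phi(\theta)=\EE_L\,\ee(\theta(c(x)-w))$. The $t$-fold difference of the function $\F_2\to\{0,1\}\subset\mathbb Z$ is $\pm2^{t-1}$ if all $t$ increments are nonzero, and is zero otherwise. On $\F_2^R$ this gives
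\[
 \|\ee(k\theta|z|)\|_{U^t}^{2^t}=\bigl(1-2^{-t}(1-\cos(2^t\pi k\theta))\bigr)^{|R|}.
\]
The rich values have greatest common divisor one, so \eqref{mv:CS} yields
\begin{equation}\label{mv:decay}
 |\phi(\theta)|\le\exp\bigl(-\Omega(n)\operatorname{dist}(2^{t-1}\theta,\mathbb Z)^2\bigr).
\end{equation}
The first two assertions of the lemma follow from the existence of the free sets and from \eqref{mv:decay}.

\emph{Step 3: dyadic frequencies.}
For $2\le d<t$, consider the form
\[
 \Lambda_d(h_1,\ldots,h_d)=\sum_ic_ih_{1,i}\cdots h_{d,i}\pmod2
\]
on $K_E$. Take an odd rich value and its sets $R_0,B_1,B_2$, with each $B_j$ independent. Restricting $h_1$ to $K_{B_1\cup R_0}$ and the other arguments to $K_{B_2\cup R_0}$ gives the diagonal form on $\F_2^{R_0}$. Hence $\bias(\Lambda_d)\le(1-2^{1-d})^{|R_0|}=e^{-\Omega(n)}$.

Split $E\setminus B$ into $O(1)$ sets $J_l$ of size at most $\delta n/(2t^2)$. The decomposition $K_E=\bigoplus_lK_{B\cup J_l}$ writes $\Lambda_d$ as a sum of $O(1)$ blocks. By \eqref{pre:bias}, one block has bias $e^{-\Omega(n)}$. Add to $J$ the at most $d$ sets $J_l$ that it involves. Doing this for each $d$ completes the definition of $J$. Each $\Lambda_d$ now has bias $e^{-\Omega(n)}$ on $K_{B\cup J}$, and also on $\vec L$ if $\kappa$ is small.

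Let $b$ be odd and let $\xi$ be a character of $\F_2^E$. The $d$-fold multiplicative difference of $\xi(x)\ee(bc(x)/2^d)$ is $(-1)^{\Lambda_d}$. So this function has $U^d$ norm $e^{-\Omega(n)}$ on $L$, and its mean is equally small. For $|\theta|\le n^{-1/3}$, the function $\ee(\theta c(x))$ is a combination of characters whose coefficients have total absolute value $\exp(O(n^{2/3}))$. Therefore
\begin{equation}\label{mv:dyadic}
 |\phi(b/2^d+\theta)|\le e^{-\Omega(n)}\qquad(|\theta|\le n^{-1/3}).
\end{equation}

\emph{Step 4: Fourier inversion.}
The function $\phi$ has period $\frac12$. By \eqref{mv:decay} and \eqref{mv:dyadic},
\[
 \sqrt n\,\PP_L(c(x)=w)=2\int_{|s|\le n^{1/6}}\phi(s/\sqrt n)\,ds+o(1),
\]
and the integrand is at most $e^{-\Omega(s^2)}$ in absolute value.

Fix a $t$-free set $R\subset E_k$ from Step~2. Write $c(x)-w=Y+k(|x_R|-|R|/2)$, where $Y$ is a constant plus the contribution of the coordinates outside $R$. Since $x_R$ is uniform, $\EE_LY^2=O(n)$. For fixed $s$, let $f(z)=\ee(sk(|z|-|R|/2)/\sqrt n)$. Its mean is $e^{-\sigma s^2}+o(1)$, where $\sigma=\pi^2k^2|R|/(2n)$ is bounded above and away from zero.

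The $2^t$ vertices of a random parallelepiped in $\F_2^R$ are pairwise independent. By the multivariate central limit theorem, their normalized weights tend to independent Gaussians. Thus $\|f-\EE f\|_{U^t}\to0$, and \eqref{mv:CS} gives
\[
 \phi(s/\sqrt n)=e^{-\sigma s^2}\EE_L\,\ee(sY/\sqrt n)+o(1).
\]
By dominated convergence and Jensen's inequality,
\[
 \sqrt n\,\PP_L(c(x)=w)=2\sqrt{\pi/\sigma}\;\EE_L\exp\Bigl(-\frac{\pi^2Y^2}{\sigma n}\Bigr)+o(1)\gg1.\qedhere
\]
\end{proof}

Next we weaken the variance condition.

\begin{lemma}\label{mv:steer}
Let $B,J,\kappa$ be as in Lemma~\ref{mv:local}. There is a constant $C$ such that the following holds for every fixed $0<\epsilon\le\kappa/10$ and all large $p$. Let $x$ be a random word whose law is invariant under translation by a subspace of codimension $O(1)$ in $K_{B\cup J}$. Suppose that $c(x)$ is always even, that $\EE c(x)$ is an even integer $w$, and that $\Var c(x)+\Var|x|\le\epsilon^2n^2$. Then some nonzero word $y$ has $c(y)=w$ and $\bigl||y|-\EE|x|\bigr|\le C\epsilon n$.
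\end{lemma}
\begin{proof}
Put $\tau=\kappa/10$, and let $d_L(D)$ be the dimension of the projection of $L$ onto $D\subset E$. Call $L$ \emph{regular} if $d_L(D)\ge\tau|D|$ for every set $D$ of coordinates that are nonconstant on $L$. Any $L$ splits into regular pieces: choose such a set $D$ maximizing $\tau|D|-d_L(D)$, and fix the coordinates in $D$. This costs codimension at most $\tau|D|$. Since $D$ becomes constant, all such splittings along a decreasing chain of subspaces cost at most $4\tau n$ in total.

The law of $x$ is a mixture of uniform measures on cosets, and so on their regular pieces. Choose a piece $L$ on which the means of $c$ and of the weight are within $\epsilon n$ of $w$ and $\EE|x|$.

Put $k=\lceil\sqrt n\rceil$, and let $L'$ have codimension at most $k$ in a regular $L$. At most $k/\tau$ coordinates become constant on $L'$, so both means change by $O(k)$. Group the nonconstant coordinates of $L'$, putting $i,j$ together if $x_i+x_j$ is constant. Any $m$ groups have total size at most $(m+k)/\tau$. Hence the groups larger than $2/\tau$ have total size at most $2k/\tau$. Coordinates in different groups are uncorrelated, so $c$ and the weight have variance $O(n)$ on $L'$.

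Suppose that $\EE_Lc<w$; the other case is symmetric. While the codimension stays below $\kappa n$, the function $c$ is nonconstant. Its nontrivial Fourier coefficients lie in $\frac12\mathbb Z$, so restriction to a suitable hyperplane raises its mean by at least $\frac12$. Do this $k$ times, and split the resulting subspace into regular pieces.

Let $\Delta,\Delta'$ be the changes in the two means on passing to a random piece. Then $\EE\Delta=0$ and $\EE(\Delta^2+\Delta'^2)=O(n)$. For a large constant $C'$, the event $\max\{|\Delta|,|\Delta'|\}>C'k$ has probability at most $\frac12$ and contributes at most $k/10$ to $\EE|\Delta|$. Some piece outside this event thus has $\Delta\ge-k/4$. Passing to it completes a round, in which the mean of $c$ has risen by at least $k/4$ and both means have changed by $O(k)$.

After at most $4\epsilon n/k+1$ rounds we reach a regular $L$ with $\EE_Lc=w+O(\sqrt n)$. The total codimension is at most $4\tau n+4\epsilon n+o(n)<\kappa n$. The mean weight has changed by $O(\epsilon n)$, with a constant independent of $\epsilon$. Lemma~\ref{mv:local} gives $\PP_L(c(y)=w)\gg n^{-1/2}$. On the other hand, the probability that $y=0$, or that $|y|$ differs from its mean by more than $\epsilon n$, is $O(1/n)$.
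\end{proof}

It remains to construct continuous families of concentrated measures. We use a variant of the pinning method of Montanari \cite{Mon08}, in which all pinned coordinates are set to zero.

\begin{proof}[Proof of \textup{(M)}]
Fix a small $\delta>0$. Choose a basis inside each $I\in\mathcal I$, and apply Lemma~\ref{mv:local} to it with $\delta/|\mathcal I|$. Let $J$ be the union of the resulting sets. For $I\subset I'$ in $\mathcal I$, possibly equal, consider the path
\[
 \theta_i=\begin{cases}0,&i\in I\cup J,\\ y,&i\in I'\setminus(I\cup J),\\ 1-\delta,&\text{otherwise},\end{cases}
 \qquad 0\le y\le1-\delta.
\]
Put $\xi_i=(-1)^{x_i}$. Give a subspace $K_0\subset K_E$ the probability measure proportional to $\prod_i(1+\theta_i\xi_i)$. Initially $K_0$ consists of the words with $c(x)$ even.

By the Griffiths--Kelly--Sherman inequalities, $\EE\xi_i$ is nondecreasing in every $\theta_j$. In particular, $\EE\xi_i\ge\theta_i$. Imposing $x_j=0$ on $K_0$ raises $\EE\xi_i$ by
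\begin{equation}\label{mv:pin}
 \Cov(\xi_i,\xi_j)/(1+\EE\xi_j)\ge0.
\end{equation}

We claim that $\EE\xi_i$ is Lipschitz in $y$ with constant $(g+1)/\delta$, where $g$ is the codimension of $K_0$ in $K_E$. Let $B$ be the basis chosen in $I$. Identify linear forms on $K_E$ with subsets of $E\setminus B$, and let $\Gamma$ be the space of forms vanishing on $K_0$. For any form $\chi$,
\[
 \EE(-1)^{\chi(x)}=\frac{Z(\chi)}{Z(0)},\qquad
 Z(\chi)=\sum_{S\in\chi+\Gamma}\prod_{j\in S}\theta_j=\EE\,\#\{S\in\chi+\Gamma:S\subset D\},
\]
where the random set $D$ contains each $j$ independently with probability $\theta_j$. The derivative of $Z(\chi)$ in $y$ is at most $(1-y)^{-1}$ times the expected number of $S\in\chi+\Gamma$ for which $S\setminus D$ is a singleton. Given $D$, at most $g+1$ singletons occur, because they are independent vectors in a projection of $\Gamma+\langle\chi\rangle$. Each occurs exactly $\#\{S\in\Gamma:S\subset D\}$ times. So the derivative lies between $0$ and $(g+1)Z(0)/\delta$, and the claim follows.

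Fix $\epsilon'>0$. Suppose that $\Var\sum_i\xi_i>\epsilon'n^2$ at some point of some path. By \eqref{mv:pin}, imposing $x_j=0$ for a suitable $j$ raises $n^{-1}\sum_i\EE\xi_i$ by at least $\epsilon'/8$ at that point, and lowers it nowhere. By the claim, the sum of the integrals of this function over all paths rises by $\gg1/(g+2)$. That sum is bounded and the harmonic series diverges. After $O(1)$ steps we thus reach a $K_0$ for which $\Var\sum_i\xi_i\le\epsilon'n^2$ on all paths. As the covariances are nonnegative, the variances of $c(x)$, $|x|$ and $|x\cap F|$ are $O(\epsilon'n^2)$.

Let $q_i(I)=\PP(x_i=1)$ for the measure with $\theta=0$ on $I\cup J$ and $\theta=1-\delta$ elsewhere. This measure is invariant under $K_I\cap K_0$. If $I\setminus X$ spans $E$, that subspace projects onto a subspace of codimension $O(1)$ in $\F_2^X$. Together with $\EE\xi_i\ge\theta_i$, this proves (1) with errors $O(\delta n)$. Monotonicity gives (2). If $\epsilon'$ is small enough, the intermediate value theorem and Lemma~\ref{mv:steer} give (3), and Chebyshev's inequality gives (4), both with errors at most $\delta n$. Finally, let $\delta$ tend to zero slowly as $p\to\infty$.
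\end{proof}

\subsection{The case of bounded integer values}

We turn to (B). We call a set $X$ as in (M)(1) \emph{active} in $I$, and use the same word for a union of $O(1)$ such sets. The first two lemmas produce words with an exactly prescribed value.

\begin{lemma}\label{bv:reach}
In the setting of \textup{(M)}, let $I\subset I'$ be members of $\mathcal I$ with $E_1\subset I'$. Suppose that
\[
 \Phi(I)\le n,\qquad \nu(E_1)+\sum_{i\notin E_1}c_iq_i(I')\ge n+\Omega(n).
\]
Then there are $q$ with $q(I)\le q\le q(I')$ and a word $x$ such that $c(x)=n$ and $n-|x|=\sum_i(c_i-1)q_i+o(n)$.
\end{lemma}
\begin{proof}
If $\Phi(I')\ge n$, apply (M)(3). Otherwise put $f=\nu_2(E_1)$, and choose two bases of $E_1$ whose union has size $|E_1|-f$. The $2\nu(E_1)-f$ elements of $E_1$ outside their intersection are active in $I'$. Thus
\[
 0<n-\Phi(I')\le f/2-\Omega(n).
\]
A core $F$ of $E_1$ has two disjoint bases, so it is active in $I'$. The word given by (M)(4) for $I'$ therefore has $|x\cap F|=|F|/2+o(n)$. By Lemma~\ref{pre:pairs}, we may replace $x\cap F$ by a subset of $F$ with the same vector sum, whose size is any integer of the same parity within $f/2$ of $|F|/2$. This lets us make $c(x)=n$ without changing $c(x)-|x|$.
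\end{proof}

\begin{lemma}\label{bv:special}
Let $(l,k)=(1,2)$ or $(-1,1)$. A valued configuration with $|E_l|\ge0.99n$, $\rk E_l\le0.01n$ and $|E_k|\ge1.99n$ has a solution.
\end{lemma}
\begin{proof}
We use the argument of the Elias bound \cite[Chapter~17]{MS77}. Any $N=\lceil1.9n\rceil$ elements have more than $2^{1.02n}$ subsets of size $\lfloor N/8\rfloor$. At least $2^{0.01n}$ of these have the same vector sum. By convexity, their average symmetric difference has size at most $(7/32+o(1))N$. So there is a nonzero word of even weight at most $0.45n$ among the $N$ elements.

A union of disjoint words of this kind gives a word in $E_k$ of even weight $w\in[0.02n,0.47n]$. Lemma~\ref{pre:pairs} supplies a word in $E_l$ of weight $n-2w$ in the first case, and of weight $w$ in the second. The union of the two words is a solution.
\end{proof}

Let $P$, $H$, $Q$ be the sets of elements with $c_i\ge1$, $c_i\ge2$, $c_i\le-1$, respectively, and put $U=E_0\cup Q$. Write $c^+(X)=c(X\cap P)$ and $c^-(X)=-c(X\cap Q)$. For $D\in\{P,H\}$, a \emph{$D$-pair} is a pair of bases $(B^-,B^+)$ with no common element in $D\cup Q$. Its \emph{cost} is $c^+(B^-)+c^-(B^+)$, and we put
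\[
 T=B^-\cap D,\qquad T'=B^+\cap Q,\qquad \alpha=c(T),\qquad \beta=c^-(T').
\]
We write $P',H',Q'$ for the parts of $P,H,Q$ outside $B^-\cup B^+$. Note that $|T'|\le\beta$.

\begin{lemma}\label{bv:pair}
Suppose that $E_0$ is independent. Without increasing the cost, $|B^-\cap P|$ or $|B^-\cap H|$, any $D$-pair can be replaced by one with the following properties.
\begin{enumerate}
\item $E_0\subset B^-$, and $B^-\cap U$ spans $U\setminus T'$.
\item $B^+\cap P$ spans $P\setminus T$. If $D=H$, then $B^+\cap E_1$ spans $E_1$.
\item $T$ and $T'$ are exchangeable with sets $Y\subset B^+$ and $Y'\subset B^-$, respectively, such that $Y\subset D\cup Q$, $c^+(Y)\ge\alpha$ and $c^-(Y')\ge\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a $D$-pair of least cost among those that do not increase the two cardinalities. Replace $B^-$ by a greedy basis of $E\setminus(B^+\cap(D\cup Q))$, scanning first $E_0$, then $Q$, and then $P$ in increasing order of value. Next replace $B^+$ by a greedy basis of $E\setminus(B^-\cap(D\cup Q))$, scanning first $E_1$, then $H$, and then $U$ in decreasing order of value. None of the three quantities increases. Now (2) holds and $E_0\subset B^-$.

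A further greedy replacement of $B^-$ cannot lower the cost. This gives (1), and shows that $B^-\setminus T$ spans every element outside $D\cup Q$. Let $Y,Y'$ be given by Greene's theorem. As $(B^-\setminus T)\cup Y$ is a basis, we have $Y\subset D\cup Q$. Either exchange produces a $D$-pair without increasing the two cardinalities. The cost changes by $c(Y)-\alpha$ and by $-c(Y')-\beta$, respectively, so both numbers are nonnegative.
\end{proof}

\begin{proof}[Proof of \textup{(B)}]
Suppose that there is no solution, along a subsequence of the primes.

\emph{Step 1: normalization.}
If $\nu(E_0)\ge2$, then at most $\mu+2$ elements of $E_0$ support a two-dimensional code. One of its nonzero words has weight at most $2(\mu+2)/3$ and is a solution. After deleting at most one element, we may therefore assume that $E_0$ is independent.

Replace $E$ by a core. If some nonempty $E_k$ with $k\ne0$ has $\spr(E_k)=o(n)$, delete it and repeat. This lowers $\nu_2(E)$ by $o(n)$ in total. At the end, $E$ has two disjoint bases and all its nonzero values are rich. There are such values, since $E_0$ is independent. Dividing by their greatest common divisor makes $E$ rich.

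We have $\nu(E_k)\le\mu+o(n)$ for every $k$. Otherwise $\nu_2(E_k)\gg n$, so $E_k$ becomes a rich configuration when all its values are replaced by $1$. Lemma~\ref{bv:reach}, with $I$ a basis and $I'=E_k$, then gives a word of weight $n$ in $E_k$, which is a solution.

From here on, we divide all cardinalities, ranks and sums of values by $n$ and replace them by their limits. We do the same for $\mu$, $\nu$, $\Phi$ and sums of the $q_i$. With $\rho=\rk E$, we have
\begin{equation}\label{bv:basic}
 \max\{1,\rho\}\le\mu\le1+\gamma,\qquad |E|-2\rho>\mu,\qquad \nu(E_k)\le\mu.
\end{equation}
The constants in $O(\gamma)$ below are absolute, and $s\approx s'$ means $s=s'+O(\gamma)$.

Call a spanning set \emph{small} if its size is at most $2-\gamma$. Any two bases are joined by a chain of $O(1)$ bases in which consecutive members have small union. The rest of the proof names $O(1)$ spanning sets, each defined from the vectors and values alone. Let $\mathcal I$ contain these sets for both $c$ and $-c$, a basis inside each, and chains joining these bases, together with their consecutive unions. Apply (M) to $\mathcal I$.

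By (M)(3), if $\Phi$ crossed an integer between two nested small sets, there would be a solution. Hence there is an integer $j$ such that
\begin{equation}\label{bv:window}
 j\le\Phi(I)\le j+1\qquad\text{for all small }I\in\mathcal I.
\end{equation}
Replacing $c$ by $-c$ if necessary, assume $j\ge0$. By (M)(1), for $X$ active in $I$ we have
\begin{equation}\label{bv:active}
 c^+(X)-c^-(I)\le2\Phi(I)\le c^+(I)-c^-(X).
\end{equation}

\emph{Step 2: two inequalities.}
Take a $P$-pair as in Lemma~\ref{bv:pair}, and put $a=|E_0|$, $b=|T|$ and $\lambda=1-3\gamma$. Since $E_0\subset B^-$, we have $|P'|+|Q'|\ge|E|-2\rho>1$.

Apply Brualdi's theorem to $(B^+\setminus Y)\cup T$ and $B^+$, drop the matched pair with the least total $c^+$, and repeat. This gives $T_0\subset T$ and $Y_0\subset Y$ of size $\lambda b$ such that $(B^+\setminus Y_0)\cup T_0$ is a basis and $c^+(T_0\cup Y_0)\ge\lambda c^+(T\cup Y)$. Define $T_0',Y_0'$ in the same way, using $c^-$. As $(1+\lambda)\rho\le2-\gamma$, the sets $B^+\cup T_0$ and $B^-\cup T_0'$ are small.

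Let $X\subset Q'$ with $|X|\le2-\gamma-\rho-\lambda|T'|$. Applying \eqref{bv:window} and \eqref{bv:active} to $B^-\cup T_0'\cup X$ gives
\begin{equation}\label{bv:L}
 2j\le\alpha-2\lambda\beta-c^-(X).
\end{equation}
Next let $X\subset P'\cup(E_0\setminus B^+)$ with $|X|\le2-\gamma-\rho-\lambda b$. The set $T_0\cup Y_0\cup X$ is active in $B^+\cup T_0\cup X$. The independent set $T_0\cup((X\cup B^+)\cap E_0)\subset B^-$ extends to a basis by elements of $B^+$. That basis omits $|T_0|+|X\cap E_0|$ elements of $B^+\setminus E_0$, which are active too. At least $|X\cap E_0|-\beta$ of them lie in $P\setminus Y_0$. Hence
\begin{equation}\label{bv:U}
 2j+2\ge\lambda(\alpha+c^+(Y))-\beta+\max\{0,|X|-\beta\}.
\end{equation}
With $X$ empty and $c^+(Y)\ge\alpha$, these inequalities give
\begin{equation}\label{bv:j}
 (4\lambda-2)j+(4\lambda^2-1)\beta\le2.
\end{equation}
In particular, $j\le1$.

\emph{Step 3: the case $j=1$.}
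Here \eqref{bv:L}--\eqref{bv:j} give $\beta\approx0$ and $\alpha\approx c^+(Y)\approx2$. Taking $X$ as large as possible in \eqref{bv:L} gives $|Q'|\approx0$, so $|P'|\ge1-O(\gamma)$. Doing the same in \eqref{bv:U} gives $\rho+b\ge2-O(\gamma)$, so $b\approx\rho\approx1$.

Let $B$ be either $B^-$ or $(B^-\setminus T)\cup Y$. Then $c^+(B)\approx2$ and $|B\cap U|\approx0$. Extend $B\cap E_1$ to a basis of $E_1$, and then to a basis of $E$ by elements of $B$. This lowers $c^+$ by at least $\rk E_1-|B\cap E_1|-O(\gamma)$. The new basis still has $c^+\ge2$, by \eqref{bv:window} and \eqref{bv:active}. Therefore
\begin{equation}\label{bv:rankone}
 |T\cap E_1|\approx|Y\cap E_1|\approx\rk E_1.
\end{equation}

Let $X\subset T\cup P'$ have size $1-2\gamma$ and the largest possible value. By (M)(1) and (M)(2),
\[
 4\ge2\Phi(B^+\cup X)\ge2\Phi(B^+)+c(X)-\beta\ge2+c(X)-\beta.
\]
So every subset of $T\cup P'$ of size $b$ has value at most $c(T)+O(\gamma)$. It follows that, for each $k$,
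\begin{equation}\label{bv:swap}
 |\{i\in T:c_i\le k\}|\approx0\quad\text{or}\quad|\{i\in P':c_i>k\}|\approx0.
\end{equation}
For $k=1$, the second alternative and \eqref{bv:rankone} give $\nu(E_1)\ge1+\rk E_1-O(\gamma)$. By \eqref{bv:basic} and \eqref{bv:rankone}, both alternatives thus imply $\rk E_1\approx0$.

Since $c^+(T\cup Y)\approx4$, all of $T\cup Y$ except a set of size $O(\gamma)$ now has value $2$. As $|E_2|\le\rho+\mu$, we get $|P'\cap E_2|\approx0$. Then \eqref{bv:swap} with $k=2$ gives $|E_1|\ge1-O(\gamma)$. Lemma~\ref{bv:special} provides a solution, a contradiction.

\emph{Step 4: the negative values when $j=0$.}
Now \eqref{bv:U} and \eqref{bv:j} give $\alpha\le4/3+O(\gamma)$, so $|B^-\cap H|\le0.7$. For $I\in\mathcal I$, small or not, we also have
\begin{equation}\label{bv:zero}
 |I\setminus Q|+c^+(I)<2\quad\Longrightarrow\quad\Phi(I)\ge0.
\end{equation}
Otherwise apply (M)(3) with $w=0$ to $I$ and a basis inside it. The resulting $q$ satisfies $\sum_{i\in Q}q_i\le c^+(I)/2$, so $\sum_iq_i<1$ and we have a solution.

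We claim that
\begin{equation}\label{bv:claim}
 |B^-\cup U|\le2-\gamma\quad\text{or}\quad a+b+\alpha+\beta<2.
\end{equation}
Suppose that both fail. Since $|B^-\cup U|=\rho+|T'|+|Q'|$, we can use \eqref{bv:L} with $|X|\ge2-\gamma-\rho-\beta$. This gives $\alpha\ge2-\rho+\beta-O(\gamma)$, whereas \eqref{bv:U} gives $2\alpha\le2+\beta+O(\gamma)$. Hence
\[
 \beta\approx0,\qquad \rho\approx\alpha\approx c^+(Y)\approx1,\qquad c^-(X)\approx|X|\approx1.
\]
In particular, $|E_{-1}|\ge1-O(\gamma)$. Also $a+b\le\rho$ and the failure of \eqref{bv:claim} give $a+b\approx1$. By Lemma~\ref{bv:pair}(1), $\rk U\approx a$.

Let $C$ be a large absolute constant. If $a\le C\gamma$, then $b\approx1$, so all of $T\cup Y$ except a set of size $O(\gamma)$ has value $1$. Lemma~\ref{bv:special} then provides a solution.

So let $a>C\gamma$. In \eqref{bv:U} we may take $|X|$ up to $a-O(\gamma)$, yet that inequality forces $|X|\approx0$. Thus $|P'|+|E_0\setminus B^+|\approx0$, and
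\[
 |P|\le2b+O(\gamma),\qquad |Q|=|E|-|P|-a\ge1+a-O(\gamma).
\]
Two disjoint bases of $E$ together meet $Q$ in a set of size at least $2\rho-|P|-a\ge a-O(\gamma)$. Hence $\rk Q\ge a/2-O(\gamma)$. We can therefore choose $A\subset E_0$ with $|A|\approx a/2$ such that $A\cup Q$ spans $U$. The set $I=T\cup A\cup Q$ spans $E$ and has a basis containing $T\cup A$. By \eqref{bv:active},
\[
 2\Phi(I)\le\alpha-(|I|-\rho)\le-a/2+O(\gamma)<0.
\]
But $|I\setminus Q|+c^+(I)=2-a/2+O(\gamma)<2$, contrary to \eqref{bv:zero}. This proves \eqref{bv:claim}.

\emph{Step 5: a word of value $n$.}
Our $P$-pair is also an $H$-pair. Apply Lemma~\ref{bv:pair} to it with $D=H$, and let all notation now refer to the new pair. We have $|T|\le0.7$. Neither $|B^-\cap P|$ nor the cost has increased, so \eqref{bv:claim}, with \eqref{bv:window} or \eqref{bv:zero}, gives $\Phi(B^-\cup U)\ge0$. Put
\[
 b_1=|B^-\cap E_1|,\qquad u=|B^+\cap U|,\qquad u_0=|B^+\cap E_0|.
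\]
The set $T'\cup Y'\cup Q'$ is active in $B^-\cup U$, whence
\begin{equation}\label{bv:Q}
 2\beta+|Q'|\le b_1+\alpha.
\end{equation}
Counting the elements of each value and using \eqref{bv:basic}, we obtain
\begin{equation}\label{bv:star}
\begin{split}
 \mu<|E|-2\rho&=\nu(E_1)+|H'|+|Q'|-b_1-u_0\\
 &\le\nu(E_1)+|H'|+\alpha-2\beta-u_0.
\end{split}
\end{equation}

Choose $X$ with $T\subset X\subset T\cup H'$ and $|X|=\min\{0.95,|T|+|H'|\}$. Put $I=B^+\cup X$ and $I'=B^+\cup P$. The set $I$ is small, so its unnormalized $\Phi$ is less than $n$. The set $T\cup Y\cup H'$ is active in $I'$, and $Y\subset H\cup Q$. Thus \eqref{bv:star} gives
\[
 \nu(E_1)+\sum_{i\notin E_1}c_iq_i(I')\ge\nu(E_1)+\alpha+|H'|-\beta/2>1.
\]
Lemma~\ref{bv:reach} provides a word of value $n$. It is a solution if $\Psi=2\sum_i(c_i-1)q_i$ is positive. Since $X\cup Y$ is active in $I$, and $c_i-1\ge c_i/2$ on $H$,
\[
 \Psi\ge c(X)-|X|+\alpha/2-\beta-u.
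\]
If $|X|=|T|+|H'|$, then $u\le\beta+u_0$ and \eqref{bv:star} give
\[
 \Psi\ge|H'|+\alpha-2\beta-u_0>\mu-\nu(E_1)\ge0.
\]

Otherwise $|X|=0.95$, and we use three inequalities:
\[
 2\beta+u-\alpha\le\rho,\qquad 2u+\beta-\tfrac32\alpha\le\rho,\qquad \alpha-\beta\le0.1.
\]
The first follows from \eqref{bv:Q} and $u\le\rho-\rk E_1\le\rho-b_1$. For the second, Lemma~\ref{bv:pair}(2) gives $\rk P\le\rho-u+|T|$. As $E$ has two disjoint bases,
\[
 2(u-|T|)\le|U|=\rho-b_1-|T|+|T'|+|Q'|\le\rho-|T|+\alpha-\beta,
\]
and it remains to use $|T|\le\alpha/2$. The third follows from $2\ge2\Phi(I)\ge1.9+\alpha-\beta$.

Adding these inequalities with weights $0.6$, $0.2$ and $0.4$ gives $\beta+u-\alpha/2\le0.8\rho+0.04$. Hence $\Psi\ge0.91-0.8\rho>0$. In both cases we have a solution. This contradiction proves (B), and with it both theorems.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brualdi69} R.~A. Brualdi, \emph{Comments on bases in dependence structures}, Bull. Austral. Math. Soc. \textbf{1} (1969), 161--167.

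\bibitem{DH94} J.~A. Dias da Silva and Y.~O. Hamidoune, \emph{Cyclic spaces for Grassmann derivatives and additive theory}, Bull. London Math. Soc. \textbf{26} (1994), 140--146.

\bibitem{EFIN87} H. Enomoto, P. Frankl, N. Ito and K. Nomura, \emph{Codes with given distances}, Graphs Combin. \textbf{3} (1987), 25--38.

\bibitem{EGZ61} P. Erd\H{o}s, A. Ginzburg and A. Ziv, \emph{Theorem in the additive number theory}, Bull. Res. Council Israel \textbf{10F} (1961), 41--43.

\bibitem{FZ15} Y. Fan and Q. Zhong, \emph{On the Erd\H{o}s--Ginzburg--Ziv constant of groups of the form $C_2^r\oplus C_n$}, arXiv:1503.06070.

\bibitem{FR87} P. Frankl and V. R\"odl, \emph{Forbidden intersections}, Trans. Amer. Math. Soc. \textbf{300} (1987), 259--286.

\bibitem{Gao03} W. Gao, \emph{On zero-sum subsequences of restricted size II}, Discrete Math. \textbf{271} (2003), 51--59.

\bibitem{GG06} W. Gao and A. Geroldinger, \emph{Zero-sum problems in finite abelian groups: a survey}, Expo. Math. \textbf{24} (2006), 337--369.

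\bibitem{GS19} B. Girard and W.~A. Schmid, \emph{Direct zero-sum problems for certain groups of rank three}, J. Number Theory \textbf{197} (2019), 297--316.

\bibitem{GZ25} B. Girard and S. Zotova, \emph{The Erd\H{o}s--Ginzburg--Ziv constant of rank-two-like $p$-groups}, arXiv:2510.23543.

\bibitem{GT10} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. (2) \textbf{171} (2010), 1753--1850.

\bibitem{Greene73} C. Greene, \emph{A multiple exchange property for bases}, Proc. Amer. Math. Soc. \textbf{39} (1973), 45--50.

\bibitem{KS68} D.~G. Kelly and S. Sherman, \emph{General Griffiths' inequalities on correlations in Ising ferromagnets}, J. Math. Phys. \textbf{9} (1968), 466--484.

\bibitem{Lovett19} S. Lovett, \emph{The analytic rank of tensors and its applications}, Discrete Anal. (2019), Paper No.~7.

\bibitem{MS77} F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The Theory of Error-Correcting Codes}, North-Holland, 1977.

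\bibitem{Mon08} A. Montanari, \emph{Estimating random variables from random sparse observations}, Eur. Trans. Telecommun. \textbf{19} (2008), 385--403.

\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{Reiher07} C. Reiher, \emph{On Kemnitz' conjecture concerning lattice-points in the plane}, Ramanujan J. \textbf{13} (2007), 333--337.

\bibitem{Sid20} A. Sidorenko, \emph{On generalized Erd\H{o}s--Ginzburg--Ziv constants for $\mathbb Z_2^d$}, J. Combin. Theory Ser. A \textbf{174} (2020), 105254.

\bibitem{WZ26} G. Wang and X. Zeng, \emph{The equality $s(G)=\eta(G)+\exp(G)-1$ fails for $G=C_2^7\oplus C_6$}, arXiv:2611.01972.

\end{thebibliography}

\end{document}
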